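\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\diag}{\operatorname{diag}}

\title{Counting Maps of Given Diameter on a Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the rooted maps with $n$ edges and fixed diameter $D\ge 2$ on a closed surface of Euler characteristic $\chi$, orientable or not. Their number is asymptotic to $c\,n^{3(N-\chi)/2}\gamma^n$. The growth rate $\gamma$ is an algebraic number that depends only on $\lfloor D/2\rfloor$, and the constant $c$ is explicit. The integer $N$ equals $1$ when $D$ is even. When $D$ is odd, it is the order of the largest complete graph that embeds in the surface. We also prove that the center of almost every such map is a clique on $N$ vertices, which is a counterpart of Jordan's theorem on the center of a tree.

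The proof covers the map by boundedly many balls and reduces the submap spanned by their centers to one of finitely many schemes. It applies more generally to maps with no $p+1$ vertices pairwise at distance greater than $D$.

\paragraph{Key words:} map enumeration, diameter, labeled tree, scheme, Heawood number.

\paragraph{AMS Subject Classification:} 05A16, 05C10, 05C12, 05C30.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

This paper is concerned with the number of maps of prescribed diameter. Our surfaces are compact, connected and without boundary, and need not be orientable. A \emph{map} is a finite graph, with loops and multiple edges allowed, drawn on a surface so that each component of its complement, or \emph{face}, is an open disc. Maps that differ by a homeomorphism are identified. A map with $n$ edges has $4n$ \emph{flags}, a flag being a half-edge together with one of its two sides, and the map is \emph{rooted} by choosing one of them. On an orientable surface this gives the usual rooted maps. Distances are those of the underlying graph. The \emph{eccentricity} of a vertex is its largest distance to another vertex. The \emph{diameter} and the \emph{radius} are the largest and the smallest eccentricity, and the \emph{center} is the set of vertices of smallest eccentricity.

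For trees, enumeration by diameter goes back to Riordan \cite{Ri} and Szekeres \cite{Sz}. It rests on a theorem of Jordan \cite{Jo}: a tree of diameter $D$ has radius $\lceil D/2\rceil$, and its center is one vertex or two adjacent vertices according to the parity of $D$. Counting by diameter thus reduces to counting by height. For arbitrary labeled graphs of given diameter, an asymptotic formula was obtained by F\"uredi and Kim \cite{FK}.

For maps, the total count is classical. By Tutte \cite{Tu} and Bender and Canfield \cite{BC}, the number of rooted maps with $n$ edges on a surface of Euler characteristic $\chi$ is of order $n^{-5\chi/4}12^n$. Distances from one vertex are also well understood, through the encodings by labeled trees of Cori and Vauquelin \cite{CV}, Schaeffer \cite{Sc}, and Ambj{\o}rn and Budd \cite{AB}. Chassaing and Schaeffer \cite{CS} found the limit law of the eccentricity of the root in a planar quadrangulation. Bouttier, Di Francesco and Guitter \cite{BDG} expressed by elliptic functions the series of trees whose labels stay in an interval, which count planar maps where this eccentricity is bounded.

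The diameter is less accessible. It involves all pairs of vertices, and Jordan's theorem fails, since the radius of a map of diameter $D$ can be as large as $D$. The typical diameter of a planar map is of order $n^{1/4}$, as follows from the scaling limit of \cite{BJM}. Chapuy, Fusy, Gim\'enez and Noy \cite{CFGN} proved that it is smaller than $n^{1/4-\varepsilon}$ with probability at most $\exp(-n^{c\varepsilon})$. If $\gamma_R$ denotes the growth rate of planar maps of radius at most $R$, comparing the diameter with the radius places the growth rate of planar maps of diameter at most $D$ between $\gamma_{\lfloor D/2\rfloor}$ and $\gamma_D$. To our knowledge, the true rate was not known for any $D\ge2$, even on the sphere.

We determine it, and obtain an asymptotic equivalent, for every fixed $D$ and every surface.

\subsection{Main results}

We fix a surface $\Sigma$ of Euler characteristic $\chi$. Let $h(\Sigma)$ be the order of the largest complete graph that embeds in $\Sigma$. By the map color theorem \cite{Ringel},
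$$h(\Sigma)=\Big\lfloor \tfrac12\big(7+\sqrt{49-24\chi}\,\big)\Big\rfloor,$$
except for the Klein bottle, where $h(\Sigma)=6$.

For an integer $R\ge0$, define power series $T_1,\dots,T_{R+1}$ by
\begin{equation}\label{T}
T_i=\frac1{1-z\,(T_{i-1}+T_i+T_{i+1})},\qquad T_0=T_{R+2}=0,
\end{equation}
and let $1/\gamma_R$ be the radius of convergence of $T_1$. The numbers $\gamma_R$ are algebraic and increase to $12$. The first ones are $\gamma_0=4$, $\gamma_1=8$ and $\gamma_2=9.94\dots$

\begin{thm}\label{main}
Let $D\ge2$. Set $N=1$ if $D$ is even and $N=h(\Sigma)$ if $D$ is odd. The number of rooted maps on $\Sigma$ with $n$ edges and diameter $D$ is
$$c\; n^{\frac32(N-\chi)}\,\gamma_{\lfloor D/2\rfloor}^{\,n}\,\big(1+O(n^{-1/2})\big),$$
where $c>0$ is the constant of Theorem~\ref{general} for $p=1$.
\end{thm}

For instance, the numbers of rooted planar maps of diameter $2$ and of diameter $3$ are asymptotic to
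\begin{equation}\label{examples}
\frac2{\sqrt\pi}\,n^{-3/2}\,8^n\qquad\text{and}\qquad\frac1{3072}\,n^3\,8^n .
\end{equation}
The torus and the Klein bottle share the exponent $3/2$ when $D$ is even. When $D$ is odd, their exponents are $21/2$ and $9$. The next result explains the role of $h(\Sigma)$.

\begin{thm}\label{center}
Let $D\ge2$ and let $\m_n$ be uniform among the rooted maps on $\Sigma$ with $n$ edges and diameter $D$. With probability $1-O(n^{-1/2})$, the radius of $\m_n$ is $\lceil D/2\rceil$, every vertex is within distance $\lfloor D/2\rfloor$ of the center, and the center consists of one vertex if $D$ is even, and of $h(\Sigma)$ pairwise adjacent vertices if $D$ is odd.
\end{thm}

Both theorems follow from the study of a larger family. For $D,p\ge1$, let $\M(D,p)$ be the class of maps on $\Sigma$ that do not have $p+1$ vertices pairwise at distance greater than $D$. Let $\M_n(D,p)$ be the set of its rooted maps with $n$ edges. Thus $\M(D,1)$ consists of the maps of diameter at most $D$. We set $R=\lfloor D/2\rfloor$ and define $N$ as follows:
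\begin{itemize}
\item if $D$ is even, $N=p$;
\item if $D$ is odd, $N$ is the largest order of a graph that embeds in $\Sigma$ and has independence number at most $p$.
\end{itemize}
Loops are ignored in independence numbers. The integer $N$ is finite because graphs on $\Sigma$ have bounded chromatic number. We write
$$\theta=N-\chi\ \ge-1.$$

A \emph{triangulation} is a map whose faces all have degree $3$; it may have loops and multiple edges. For $\theta\ge1$, let $t$ be the number of rooted triangulations of $\Sigma$ with $N$ vertices, subject, when $D$ is odd, to having independence number at most $p$. We set $t=1$ for $\theta=0$ and $t=-1/2$ for $\theta=-1$.

\begin{thm}\label{general}
For all $D,p\ge1$,
$$|\M_n(D,p)|=c\;n^{3\theta/2}\,\gamma_R^{\,n}\,\big(1+O(n^{-1/2})\big),\qquad c=\frac{t\,\kappa_R^{\,\theta}}{2\,\Gamma\big(\frac{3\theta}2+1\big)}>0,$$
where $\kappa_R$ is the positive algebraic number defined in \eqref{kappa}. It depends only on $R$.
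\end{thm}

On the sphere with $D$ odd, the four color theorem gives $N\le4p$, and $p$ disjoint tetrahedra give equality. The exponent is then $6p-3$. Throughout the paper $\Sigma$, $D$ and $p$ are fixed, and implied constants may depend on them. Loops play an essential part in the proof, which does not cover simple or bipartite maps.

\bigskip

We use three ideas from earlier work. The first is that a graph of diameter $2R$ on a fixed surface is covered by boundedly many balls of radius $R$. This is due to Chepoi, Estellon and Vax\`es \cite{CEV} in the plane, and we use the extension of \cite{Bou}. The second is the reduction of a map with few faces to a scheme carrying forests on both sides of its edges, the trivalent schemes being dominant. It comes from Wright \cite{Wr} for graphs and from Chapuy, Marcus and Schaeffer \cite{CMS} for maps; see also \cite[Section~3]{Be} and \cite{BR}. The third is the strategy of Kurauskas and McDiarmid \cite{KM}, who counted graphs with few disjoint cycles by starting from a bounded set given by a covering theorem and showing that an optimal set almost always exists. We also mention that complete graphs produce a similar parity effect in the degree--diameter problem on surfaces \cite{NPW}.

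Section~\ref{secplanar} studies the planar pieces from which our maps are built. In Section~\ref{secdec} we decompose a map that is given with a suitable dominating set, and in Section~\ref{secenum} we count such pairs. Section~\ref{secanchor} shows how to choose the dominating set. The theorems are proved in Section~\ref{secproof}, and the constants are computed in Section~\ref{secconst}.

\section{Planar maps of bounded radius}\label{secplanar}

From now on $R\ge0$ is fixed. We write $\gamma=\gamma_R$ and $\rho=1/\gamma$.

\subsection{Labeled trees}

A \emph{labeled tree} is a rooted plane tree whose vertices carry positive integers that differ by at most $1$ along each edge. By the decomposition at the root, $T_i(z)$ counts by edges the labeled trees with root label $i$ and all labels at most $R+1$.

\begin{lem}\label{bij}
Rooted planar maps with $n$ edges are in bijection with labeled trees with $n$ edges and root label $1$. The eccentricity of the root vertex of the map is the largest label of the tree minus $1$. The loops at the root vertex correspond to the edges of the tree whose two ends have label $1$.
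\end{lem}

\begin{proof}
We compose two known bijections, in the form given in \cite[Section~2]{BJM}. Take a planar quadrangulation with $n$ faces, a distinguished vertex $v$ and a distinguished edge $e$. Label the vertices by their distance to $v$. Around a face, the labels read either $(i,i+1,i,i+1)$ or $(i,i+1,i+2,i+1)$.

The Cori--Vauquelin--Schaeffer bijection draws in the face an edge with end labels $(i+1,i+1)$ in the first case and $(i+1,i+2)$ in the second. It is a bijection onto the labeled trees with $n$ edges and smallest label $1$. The tree spans all vertices but $v$, and its root vertex is the end of $e$ with the larger label.

The Ambj{\o}rn--Budd bijection draws an edge with end labels $(i,i)$ in the first case and $(i,i+1)$ in the second. It is a bijection onto the rooted planar maps with $n$ edges and a distinguished vertex $v$. The vertices of the map are those that are not local maxima of the labels, and their labels are their distances to $v$ in the map. Its root vertex is the end of $e$ with the smaller label.

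We restrict both bijections to the case where $e$ is incident to $v$. Loops at $v$ in the map and edges labeled $(1,1)$ in the tree both come from the faces $(0,1,0,1)$. A vertex of largest label is a local maximum and its neighbors are not, which gives the eccentricity.
\end{proof}

\subsection{Patches and petals}

\begin{defi}
A \textbf{patch} of degree $d\ge1$ is a map drawn in a polygon with $d$ sides, whose sides and corners are edges and vertices of the map, such that
\begin{enumerate}
\item[i.] every vertex is within distance $R$ of the boundary,
\item[ii.] no inner edge has both ends on the boundary.
\end{enumerate}
One side is distinguished and oriented. The size of a patch is its number of inner edges.
\end{defi}

Let $q_d(z)$ count patches of degree $d$ by size. The empty polygon is a patch, so $q_d(0)=1$. We set
$$\varphi(z,u)=\sum_{d\ge1}q_d(z)\,u^{d-1},\qquad G(z,u)=z\,\varphi(z,u).$$

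A \textbf{petal} is a map drawn in a polygon with one oriented side and satisfying only condition~i. Its boundary vertex is its \textbf{base}. Its size counts all its edges, including the outer loop. Erasing this loop leaves a rooted planar map whose root vertex has eccentricity at most $R$. By Lemma~\ref{bij}, petals are counted by
$$U(z)=z\,T_1(z).$$
Cutting a petal along the outermost inner loops at its base gives a patch of some degree $d$ and $d-1$ petals. Hence
\begin{equation}\label{U}
U=G(z,U).
\end{equation}

Let $A$ be the $(R+1)\times(R+1)$ matrix with entries $A_{ij}=\mathbf 1_{|i-j|\le1}$. Let $A'$ be obtained from $A$ by setting the $(1,1)$ entry to $0$.

\begin{lem}\label{phi}
We have $\varphi=Y_1$, where $Y=(Y_1,\dots,Y_{R+1})$ is the power series solution of
\begin{equation}\label{Y}
Y_i=\frac1{1-u\,\mathbf 1_{i=1}-z\,(A'Y)_i}.
\end{equation}
\end{lem}

\begin{proof}
Give weight $w$ instead of $z$ to the loops at the base of a petal and to the edges labeled $(1,1)$ of a tree. Denote the resulting series by $\tilde U$ and $\tilde T_i$. Lemma~\ref{bij} gives $\tilde U=w\tilde T_1$, and the decomposition of petals gives $\tilde U=w\,\varphi(z,\tilde U)$. The $\tilde T_i$ satisfy \eqref{Y} with $u=w\tilde T_1$, so $\tilde T_1=Y_1(z,\tilde U)$. Therefore $\varphi(z,\tilde U)=Y_1(z,\tilde U)$. Since $\tilde T_1$ has constant term $1$, the change of variables $(z,w)\mapsto(z,\tilde U)$ is invertible.
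\end{proof}

\subsection{Singular behavior}

Comparison with unlabeled trees and with freely labeled trees gives $1/12\le\rho\le1/4$. For $|i-j|=1$, the series $T_i$ dominates $zT_j$ coefficientwise, so all the $T_i$ have radius of convergence $\rho$. On $(0,\rho)$ we have $T_i\ge zT_i^2$. Thus $\tau_i=T_i(\rho)$ is finite, and so is $u_0=U(\rho)=\rho\tau_1$.

A series $P(z,u)$ with nonnegative coefficients is called \textbf{tame} if it converges at some point $(z_1,u_1)$ with $z_1>\rho$ and $u_1>u_0$. Sums, products and partial derivatives of tame series are tame.

\begin{prop}\label{tame}
The series $\varphi$ is tame.
\end{prop}

\begin{proof}
Let $J(z)=z\diag(T_i(z)^2)\,A$. Differentiating \eqref{T} shows that, for $0<z<\rho$, the positive vector $x=(dT_i/dz)_i$ satisfies $J(z)x\le x$. So $J(z)$ has spectral radius at most $1$, and by continuity so does $J(\rho)$. The matrix $J(\rho)$ is irreducible, and $J'=\rho\diag(\tau_i^2)A'$ is obtained from it by lowering one entry. By the Perron--Frobenius theorem, $J'$ has spectral radius less than $1$.

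Write \eqref{Y} as $Y=\Psi(z,u,Y)$. Then $\Psi(\rho,u_0,\tau)=\tau$, the denominators are positive at this point, and the Jacobian in $Y$ is $J'$. Let $y=(I-J')^{-1}\mathbf 1$, a positive vector. For small $\varepsilon>0$,
$$\Psi(\rho,u_0,\tau+\varepsilon y)=\tau+\varepsilon(y-\mathbf 1)+O(\varepsilon^2)<\tau+\varepsilon y$$
in every coordinate. This inequality persists when $(\rho,u_0)$ is replaced by a slightly larger pair $(z_1,u_1)$. The iterates of $\Psi$ started from $0$ increase coefficientwise to $Y$, and their values at $(z_1,u_1)$ stay below $\tau+\varepsilon y$. So $Y$ converges there, and Lemma~\ref{phi} concludes the proof.
\end{proof}

Differentiating \eqref{U} gives $G_u(z,U(z))<1$ on $(0,\rho)$. If $G_u(\rho,u_0)$ were less than $1$, the implicit function theorem would continue $U$ analytically through $\rho$, contrary to Pringsheim's theorem. Hence
\begin{equation}\label{crit}
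G_u(\rho,u_0)=1.
\end{equation}
We set
\begin{equation}\label{kappa}
\alpha=\rho\,G_z(\rho,u_0),\qquad\beta=G_{uu}(\rho,u_0),\qquad\kappa=\kappa_R=\frac{\rho\,\sqrt\beta}{4\,(2\alpha)^{3/2}},
\end{equation}
and
$$Z=\sqrt{1-z/\rho},\qquad\Lambda(z)=\frac1{1-G_u(z,U(z))}.$$

By Proposition~\ref{tame} and \eqref{crit}, equation \eqref{U} belongs to the smooth implicit-function schema of \cite[Theorem~VII.3]{FS}. The coefficients of $z^n$ in $U$ and in $G_u(z,U)$ are positive for all $n\ge1$. It follows that $U$ is analytic in a $\Delta$-domain at $\rho$, and that $|G_u(z,U(z))|<1$ for $|z|\le\rho$, $z\ne\rho$. So $\Lambda$ is analytic in a $\Delta$-domain too, and as $z\to\rho$,
\begin{equation}\label{sing}
U=u_0-\sqrt{2\alpha/\beta}\;Z+O(Z^2),\qquad\Lambda=\frac{1+O(Z)}{\sqrt{2\alpha\beta}\;Z}.
\end{equation}
For a tame series $P$ and an integer $E\ge0$, the transfer theorem \cite[Theorem~VI.3]{FS} now gives
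\begin{equation}\label{transfer}
n\,[z^n]\,P(z,U)\,\Lambda^E=\begin{cases}O(n^{E/2}\gamma^n)&\text{if }E\ge1,\\ O(n^{-1/2}\gamma^n)&\text{if }E=0.\end{cases}
\end{equation}

\subsection{Spikes and hubs}

\begin{defi}
A \textbf{spike} at a vertex $v$ of a map is a loop at $v$ bounding a disc that contains exactly a path of length $R$ starting from $v$. The other end of the path is the \textbf{tip}. A vertex with a spike is a \textbf{hub}.
\end{defi}

For $R=0$ the disc is empty and the tip is $v$. The vertices strictly inside a spike carry no loop, so they are not hubs. If $x$ is the tip of a spike at $v$, then
\begin{equation}\label{tip}
d(x,w)=R+d(v,w)\qquad\text{for every vertex $w$ not strictly inside this spike.}
\end{equation}

Call a petal \textbf{plain} if no loop at its base, the outer one included, encloses a spike on its inner side. Let $U_-(z)$ count plain petals.

\begin{lem}\label{plain}
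There is $z_1>\rho$ such that $U_-(z_1)<u_0$.
\end{lem}

\begin{proof}
A petal is plain if and only if its $d-1$ subpetals are plain and it is not itself a spike. So $U_-=G(z,U_-)-z^{R+1}$, where the series $G(z,u)-z^{R+1}$ has nonnegative coefficients. Its value at $(\rho,u_0)$ is less than $u_0$. By Proposition~\ref{tame} and continuity, there are $z_1>\rho$ and $u_1<u_0$ with $G(z_1,u_1)-z_1^{R+1}\le u_1$. Iterating from $0$ gives $U_-(z_1)\le u_1$.
\end{proof}

\section{Decomposition of an anchored map}\label{secdec}

\subsection{The frame}

For a set $S$ of vertices of a map $\m$ on $\Sigma$, we write $\m[S]$ for the embedded graph made of $S$ and all the edges with both ends in $S$. The \textbf{regions} of an embedded graph are the components of its complement in $\Sigma$. They need not be discs.

\begin{defi}
An \textbf{anchored map} is a pair $(\m,S)$ such that every vertex of $\m$ is within distance $R$ of $S$, and $\m[S]$ is a map on $\Sigma$. The elements of $S$ are the \textbf{anchors}, and $\m[S]$ is the \textbf{frame}.
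\end{defi}

Suppose that the frame has an edge. Cutting $\Sigma$ along it leaves a patch in each of its faces, because a shortest path to $S$ stays in one face until its last vertex. Conversely, gluing arbitrary patches of the right degrees into the faces of a map produces an anchored map with that frame.

The generating function of a class of anchored maps is the sum of $z^n/|\Aut(\m,S)|$ over the class, where $n$ is the number of edges of $\m$. Automorphisms act freely on flags. So if $F$ is this series, the class has $4n\,[z^n]F$ rooted members with $n$ edges.

\subsection{Extraction of the scheme}

A \textbf{scheme} is a map on $\Sigma$ whose faces have degree at least $3$. By Euler's formula, a scheme with $k$ vertices has at most $3(k-\chi)$ edges. Equality holds exactly for triangulations, which have $2(k-\chi)$ faces.

Let $(\m,S)$ have $k>\chi$ anchors. The dual of its frame has $k-\chi$ more edges than vertices. In this dual, delete leaves as long as there are any, and then replace each maximal chain of vertices of degree $2$ by a single edge. The dual of the resulting map is a scheme $\s$, which we call the scheme of $(\m,S)$.

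In terms of the frame, the first step removes petals based at anchors. The second step replaces each bundle of parallel edges, separated by faces of degree $2$, with one of its members. We may thus view $\s$ as a subgraph of the frame with vertex set $S$. Two distinct anchors are adjacent in $\s$ if and only if they are adjacent in the frame.

\begin{lem}\label{dec}
The generating function of the anchored maps with a given scheme $\s$, having $E$ edges, is
\begin{equation}\label{Fs}
F_\s(z)=\frac{(z\Lambda)^E}{|\Aut\s|}\prod_{f\text{ face of }\s}\varphi_{\deg f}(z,U),\qquad\text{where }\ \varphi_j=\frac{\partial_u^{\,j-1}\varphi}{(j-1)!}.
\end{equation}
\end{lem}

\begin{proof}
Consider a face of the frame that survives the first step, and has degree $j$ after it. It carries a patch of some degree $d\ge j$. Exactly $j$ sides of this patch survive, and a petal is glued on each of the others. Once one surviving side has been chosen and oriented, the possibilities are counted by
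$$\sum_{d\ge j}\binom{d-1}{j-1}\,q_d(z)\,U^{d-j}=\varphi_j(z,U).$$
A bundle consists of $\ell\ge1$ edges and $\ell-1$ such faces with $j=2$. Bundles are thus counted by $\sum_\ell z^\ell\varphi_u(z,U)^{\ell-1}=z\Lambda$.

If $\s$ is rooted, these choices can be made independently for its edges and faces, and they determine an anchored map together with a flag of its scheme. Now $(\m,S)$ admits $4E/|\Aut(\m,S)|$ such rootings, and $\s$ admits $4E/|\Aut\s|$. The formula follows.
\end{proof}

We also need a variant in which one face of the frame is marked. We then perform the same two steps but never remove the marked vertex of the dual. The result is a \textbf{marked scheme}: a map on $\Sigma$ with a marked face, all other faces having degree at least $3$. There are finitely many of these with a given number of vertices. This reduction produces a map with at least one edge unless the dual of the frame is a tree, that is, unless $\Sigma$ is the sphere and $k=1$. The description by bundles and faces in the proof of Lemma~\ref{dec} applies unchanged.

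\section{Enumeration of anchored maps}\label{secenum}

\subsection{Anchors that are not hubs}

We first bound the number of anchored maps in which some anchor has no spike. The integers $N$ and $\theta=N-\chi$ are those of Theorem~\ref{general}.

\begin{prop}\label{negl}
Fix $C$, and consider the rooted anchored maps $(\m,S)$ with $n$ edges and $|S|\le C$. Let $K$ be the set of anchors that are hubs, and let $k=|K|$. Let $r$ be the number of regions of $\m[K]$ that are discs and contain an anchor.
\begin{enumerate}
\item The number of those with $K=\varnothing$ is $O(\gamma_-^n)$ for some $\gamma_-<\gamma$.
\item If $\theta\ge0$, the number of those with $\varnothing\ne K\ne S$ and $k+r\le N$ is $O(n^{(3\theta-1)/2}\gamma^n)$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that $\Sigma$ is the sphere, $|S|=1$ and $K=\varnothing$. For $n>R$, drawing an outer loop in a corner of the anchor turns $\m$ into a plain petal. So Lemma~\ref{plain} gives the first bound in this case. In all other cases, we mark a face of the frame incident to a vertex of $S\setminus K$, and let $\s$ be the resulting marked scheme. There are finitely many possible pairs $(\s,K)$. Let $E$ be the number of edges of $\g=\s[K]$.

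\medskip
1) We bound the series of the maps with given $(\s,K)$. The petals based at a vertex of $S\setminus K$ are plain. In a bundle joining anchors $v$ and $v'$, each face of degree $2$ receives petals based at $v$ on one side and at $v'$ on the other. If one of these anchors is not in $K$, the series of the bundle is therefore dominated by $P_0(z,U)$, where
$$P_0(z,u)=\frac z{1-z\,\psi(z,U_-(z),u)},\qquad\psi(z,u',u)=\sum_{d\ge2}q_d(z)\sum_{i+j=d-2}u'^{\,i}u^j.$$
We have $\psi(z,u,u)=\varphi_u(z,u)$, and $\psi$ is strictly increasing in $u'$. By Lemma~\ref{plain} and \eqref{crit},
$$\rho\,\psi(\rho,U_-(\rho),u_0)<\rho\,\varphi_u(\rho,u_0)=1.$$
Hence $P_0$ is tame. The other $E$ bundles are dominated by $z\Lambda$, and the faces by the $\varphi_j(z,U)$. The whole series is thus dominated by $P(z,U)\Lambda^E$ for a tame series $P$.

If $K=\varnothing$, then $E=0$ and all petals are plain, so $P(z,U_-)$ is also a bound. It converges at a point larger than $\rho$, by Lemma~\ref{plain}. This proves the first assertion. By \eqref{transfer}, the second one will follow if we show that $E\le3\theta-1$ whenever $E\ge1$.

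\medskip
2) Assume that $E\ge1$. For a region $\Omega$ of $\g$, let $\deg\Omega\ge1$ be the number of sides of edges of $\g$ that face $\Omega$. Let $\chi(\Omega)$ be its Euler characteristic, which is $1$ for a disc and at most $0$ otherwise. Then
$$\sum_\Omega\deg\Omega=2E,\qquad\sum_\Omega\chi(\Omega)=\chi-k+E.$$
There are three kinds of regions.
\begin{itemize}
\item A region with no anchor contains no edge of $\s$, so it is a face of $\s$. It is not incident to $S\setminus K$, hence not marked. Thus $\deg\Omega-3\chi(\Omega)\ge0$.
\item A region that contains an anchor and is not a disc satisfies $\deg\Omega-3\chi(\Omega)\ge1$. Let $s$ be the number of these.
\item A disc that contains an anchor satisfies $\deg\Omega-3\chi(\Omega)\ge-2$. Let $r'$ be the number of these.
\end{itemize}
Since $K\ne S$, we have $s+r'\ge1$.

We claim that $r'\le r$. A region $\Omega$ of $\g$ is the union of some regions $\Omega_1,\dots,\Omega_a$ of $\m[K]$ and of $b$ open edges of $\m[K]$. As it is connected, $b\ge a-1$, and $\chi(\Omega)=\sum_i\chi(\Omega_i)-b$. So if $\Omega$ is a disc, then every $\Omega_i$ is a disc. The claim follows.

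Summing the three inequalities gives $3(k-\chi)-E\ge s-2r'$. Since $k\le N-r'$, we obtain
$$E\le3(k-\chi)+2r'-s\le3\theta-r'-s\le3\theta-1.\qedhere$$
\end{proof}

\subsection{Anchored maps with $k$ anchors}

\begin{prop}\label{count}
Let $k\ge1$ and $j=k-\chi$. The rooted anchored maps with $n$ edges and $k$ anchors are counted as follows.
\begin{enumerate}
\item Let $j\ge1$. Those whose scheme is not a triangulation number $O(n^{(3j-1)/2}\gamma^n)$. Those whose scheme is a given triangulation, admitting $t_\s$ distinct rootings, number
$$\frac{t_\s\,\kappa^j}{2\,\Gamma\big(\frac{3j}2+1\big)}\,n^{3j/2}\gamma^n\,\big(1+O(n^{-1/2})\big).$$
\item If $j=0$, their number is $\frac12\gamma^n\big(1+O(n^{-1/2})\big)$.
\item If $j=-1$, their number is $(8\sqrt\pi\,\kappa)^{-1}n^{-3/2}\gamma^n\big(1+O(n^{-1/2})\big)$.
\end{enumerate}
In every case the total is $O(n^{3j/2}\gamma^n)$.
\end{prop}

\begin{proof}
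1) The first bound follows from \eqref{Fs} and \eqref{transfer}. A triangulation has $3j$ edges and $2j$ faces, and $t_\s=12j/|\Aut\s|$. Since $\varphi_3(\rho,u_0)=\beta/(2\rho)$, formulas \eqref{Fs} and \eqref{sing} give
$$F_\s=\frac{t_\s}{12j}\left(\frac{\rho^3}{(2\alpha\beta)^{3/2}}\cdot\frac{\beta^2}{4\rho^2}\right)^{j}Z^{-3j}\big(1+O(Z)\big)=\frac{t_\s}{12j}\,\kappa^jZ^{-3j}\big(1+O(Z)\big).$$
We extract the coefficient of $z^n$ and multiply it by $4n$.

\medskip
2) Here $\Sigma$ is the sphere and $k=2$, or $\Sigma$ is the projective plane and $k=1$. Deleting leaves reduces the dual of the frame to a cycle, of some length $\ell\ge1$. In both cases there is one such map for each $\ell$, and it has $4\ell$ automorphisms. As in Lemma~\ref{dec}, the generating function is
$$\sum_{\ell\ge1}\frac{\big(z\varphi_u(z,U)\big)^\ell}{4\ell}=\frac14\log\Lambda=\frac18\log\frac1{1-z/\rho}+\text{const}+O(Z),$$
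and the estimate follows by transfer.

\medskip
3) Here $\Sigma$ is the sphere and $k=1$. If the frame has no edge, the anchor is not a hub, and Proposition~\ref{negl} shows that such maps are negligible. Let $F$ be the generating function of the others. Set $\Phi(z,u)=\sum_dq_d(z)u^d/d$, a tame series.

A face of degree $d$ has $2d$ flags, so marking a face of the frame gives the series $\frac12\Phi(z,U)$. An edge has $4$ flags, so marking an edge of the frame gives $U^2/(4z)$. The frame has one more face than it has edges, whence
$$F=\frac12\Phi(z,U)-\frac{U^2}{4z}.$$
Since $\Phi_u(z,U)=\varphi(z,U)=U/z$, the terms in $dU/dz$ cancel when we differentiate:
$$4z\,\frac{dF}{dz}=2z\,\Phi_z(z,U)+\frac{U^2}z.$$
The derivative in $u$ of $2z\Phi_z+u^2/z$ at $(\rho,u_0)$ is $2(\rho\varphi_z+\varphi)=2\alpha/\rho$. By \eqref{sing}, the right-hand side is therefore
$$\text{const}-\frac{2\alpha}\rho\sqrt{\frac{2\alpha}\beta}\;Z+O(Z^2)=\text{const}-\frac Z{4\kappa}+O(Z^2).$$
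We conclude by transfer, using $[z^n](-Z)=(2\sqrt\pi)^{-1}n^{-3/2}\gamma^n\,(1+O(1/n))$.
\end{proof}

\section{Choosing the anchors}\label{secanchor}

In this section $\m\in\M(D,p)$ and $R=\lfloor D/2\rfloor$. We denote by $K$ the set of all hubs of $\m$. A vertex is \textbf{remote} if it is not within distance $R$ of $K$.

\subsection{Hubs and remote vertices}

\begin{lem}\label{minor}
Let $x_1,\dots,x_q$ be vertices of $\m$ pairwise at distance at least $2R+1$. Let $B_1,\dots,B_q$ be disjoint connected sets of vertices such that an edge joins $B_i$ and $B_j$ whenever $d(x_i,x_j)=2R+1$. Then $q\le N$.
\end{lem}

\begin{proof}
If $D=2R$, the $x_i$ are pairwise at distance greater than $D$, so $q\le p=N$. If $D=2R+1$, join $i$ and $j$ when $d(x_i,x_j)=D$. The resulting graph is a minor of $\m$, so it embeds in $\Sigma$. Its independence number is at most $p$, because $\m\in\M(D,p)$. So $q\le N$.
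\end{proof}

\begin{lem}\label{hubs}
Let $r_0$ be the number of regions of $\m[K]$ that contain a remote vertex. Then $|K|+r_0\le N$. Moreover, if $D$ is odd, $\m[K]$ has independence number at most $p$.
\end{lem}

\begin{proof}
For each $v\in K$, choose the tip $x_v$ of a spike at $v$, and associate with it the set $\{v\}$. In each of the $r_0$ regions, choose a remote vertex $w$, and associate with it the ball of radius $R$ around $w$. This ball misses $K$, so it lies in the region of $w$. The chosen sets are thus disjoint and connected. We check the remaining hypotheses of Lemma~\ref{minor}, using \eqref{tip} and the fact that no remote vertex lies inside a spike.

For two hubs, $d(x_v,x_{v'})=2R+d(v,v')\ge2R+1$, with equality exactly when $v$ and $v'$ are adjacent. This also proves the last assertion. For a hub and a remote vertex, $d(x_v,w)=R+d(v,w)\ge2R+1$, and in case of equality $v$ is adjacent to the ball around $w$. Finally, a path between remote vertices of different regions meets $K$, so its length is at least $2R+2$.
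\end{proof}

\subsection{A bounded set of anchors}

We use the following result of Bousquet, Cames van Batenburg, Esperet, Joret, Lochet, Muller and Pirot.

\begin{thm}[\cite{Bou}]\label{cover}
For every $a$ there is a constant $c_a$ with the following property. Let $\mathcal B$ be a family of balls in a graph with no complete minor of order $a$. If $\mathcal B$ has no $\nu+1$ pairwise disjoint members, then some set of at most $c_a\nu$ vertices meets every ball of $\mathcal B$.
\end{thm}

\begin{prop}\label{anchor}
There is a constant $C$, depending only on $\Sigma$, $D$ and $p$, such that every $\m\in\M(D,p)$ has a set of vertices $S\supseteq K$ satisfying:
\begin{enumerate}
\item[i.] $(\m,S)$ is an anchored map and $|S|\le C$,
\item[ii.] every region of $\m[K]$ that is a disc and contains an anchor contains a remote vertex.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma~\ref{minor} applies to the centers of any family of disjoint balls of radius $R$, the $B_i$ being the balls themselves. So such a family has at most $N$ members. Since $\m$ has no complete minor of order $h(\Sigma)+1$, Theorem~\ref{cover} gives a set $X$ of bounded size such that every vertex is within distance $R$ of $X$. In particular the diameter of $\m$ is at most $(2R+1)|X|$, which is bounded.

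Take a breadth-first spanning tree of $\m$. As long as there are two faces or more, some edge outside the tree separates two distinct faces; delete it. We end with a one-face map made of the tree and $2-\chi$ further edges. Next, delete leaves not in $X\cup K$ as long as there are any. What remains is a map on $\Sigma$ whose vertex set $W$ contains $X\cup K$. It is contained in the union of the $2-\chi$ further edges and of boundedly many tree paths of bounded length. So $|W|$ is bounded. Since $\m[W]$ is obtained from this map by adding edges, it is also a map on $\Sigma$.

Call a region of $\m[K]$ \emph{special} if it is not a disc or if it contains a remote vertex. Let $S$ consist of $K$ and of the vertices of $W$ that lie in special regions. Then ii holds and $|S|\le|W|$.

The graph $\m[S]$ is obtained from $\m[W]$ by erasing all that lies in nonspecial regions. Its regions are the nonspecial regions of $\m[K]$ and some faces of $\m[W]$. All of these are discs, so $\m[S]$ is a map on $\Sigma$.

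Finally, a vertex that is not remote is within distance $R$ of $K$. A remote vertex $w$ is joined to some $x\in X$ by a path of length at most $R$, which must avoid $K$. So $x$ lies in the region of $w$, which is special, and $x\in S$.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{center} and \ref{general}}\label{secproof}

\subsection{Proof of Theorem \ref{general}}

Call an anchored map \textbf{admissible} if it has $N$ anchors and, when $D$ is odd, its frame has independence number at most $p$. Let $\A_n$ be the set of rooted admissible anchored maps with $n$ edges. Let $\A_n^*$ be the subset of those whose anchors are all hubs. We write
$$\delta_n=n^{(3\theta-1)/2}\gamma^n$$
for the size of the error term that we aim at.

\subsubsection*{Admissible maps belong to the class}

Let $(\m,S)$ be admissible and take $p+1$ vertices of $\m$. Assign to each an anchor within distance $R$. If two of them receive the same anchor, they are at distance at most $2R\le D$. This always happens when $D$ is even, as $N=p$. Otherwise $D$ is odd and two of the $p+1$ anchors are adjacent, so the corresponding vertices are at distance at most $2R+1=D$. Hence $\m\in\M(D,p)$.

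If $(\m,S)\in\A_n^*$, then $S$ is the set of all hubs of $\m$, by Lemma~\ref{hubs}. Forgetting the anchors is thus an injection, and we view $\A_n^*$ as a subset of $\M_n(D,p)$.

\subsubsection*{The exceptional maps}

We show that
\begin{equation}\label{exc}
|\A_n\setminus\A_n^*|=O(\delta_n)\qquad\text{and}\qquad|\M_n(D,p)\setminus\A_n^*|=O(\delta_n).
\end{equation}

For a member of $\A_n\setminus\A_n^*$, the integers of Proposition~\ref{negl} satisfy $r\le|S|-k=N-k$. If $\theta\ge0$, that proposition gives the first bound. If $\theta=-1$, then $N=1$, so $k=0$ and its first assertion is enough.

Now let $\m\in\M_n(D,p)\setminus\A_n^*$. Let $K$ be its set of hubs, and choose $S$ by Proposition~\ref{anchor}. There are three cases.
\begin{itemize}
\item If $K=\varnothing$, we apply the first assertion of Proposition~\ref{negl}.
\item Suppose that $\varnothing\ne K\ne S$. Property ii and Lemma~\ref{hubs} give $k+r\le k+r_0\le N$. Moreover $\theta\ge0$. Indeed, otherwise $\Sigma$ would be the sphere, with $k=N=1$ and $r_0=0$; all regions of $\m[K]$ would be discs, and ii would force $S=K$. So the second assertion of Proposition~\ref{negl} applies.
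\item Suppose that $K=S$. Then $|S|<N$, for otherwise Lemma~\ref{hubs} would place $(\m,S)$ in $\A_n^*$. By Proposition~\ref{count}, there are $O(n^{3(\theta-1)/2}\gamma^n)$ such maps.
\end{itemize}
This proves \eqref{exc}. Consequently $|\M_n(D,p)|=|\A_n|+O(\delta_n)$.

\subsubsection*{The main term}

If $\theta\le0$, then $D$ is even, because $N\ge4$ for odd $D$. Every anchored map with $N$ anchors is then admissible. The last two cases of Proposition~\ref{count} give the stated formula, since $\Gamma(-1/2)=-2\sqrt\pi$.

If $\theta\ge1$, admissibility depends only on the scheme, which has the same independence number as the frame. We sum the first case of Proposition~\ref{count} over the admissible schemes. The numbers $t_\s$ of the triangulations add up to $t$, and the formula follows.

It remains to see that $t>0$ when $\theta\ge1$. Start from a graph with $N$ vertices embedded in $\Sigma$, having independence number at most $p$ if $D$ is odd. Add edges until all regions are discs, pass to the scheme, and cut the faces into triangles by diagonals. None of these operations changes the vertex set or increases the independence number. \qed

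\subsection{Proof of Theorem \ref{main}}

We take $p=1$, so that $N=1$ for even $D$ and $N=h(\Sigma)$ for odd $D$. We need to check that $|\M_n(D-1,1)|$ is within the error term for $|\M_n(D,1)|$.

For $D=2R+1$, the two sequences have the same growth rate, and their exponents differ by $\frac32(h(\Sigma)-1)\ge\frac92$. For $D=2R$, it suffices to know that $\gamma_{R-1}<\gamma_R$. A petal for the parameter $R-1$ has no vertex at distance $R$ from its base, so it is a plain petal for the parameter $R$. The inequality now follows from Lemma~\ref{plain}. \qed

\subsection{Proof of Theorem \ref{center}}

By \eqref{exc} and Theorem~\ref{main}, the map $\m_n$ belongs to $\A_n^*$ with probability $1-O(n^{-1/2})$. On this event its hubs form a clique $K$ of order $N$, and every vertex is within distance $R$ of $K$. So each hub has eccentricity at most $\lceil D/2\rceil$. No vertex of a graph of diameter $D$ has a smaller eccentricity. It remains to show that any vertex $y\notin K$ has a larger one. Fix a spike at each hub $v$, with tip $x_v$.

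Let $D=2R$ and $K=\{v\}$. If $y$ is not inside the spike, then $d(y,x_v)>R$ by \eqref{tip}. Suppose that $y$ is inside it. Two vertices at distance $2R$ from each other are both at distance $R$ from $v$. One of them, say $w$, is not $x_v$, so it lies outside the spike. Then $d(y,w)=d(y,v)+R>R$.

Let $D=2R+1$. If $y$ is inside the spike at $v$, then $d(y,x_{v'})\ge R+2$ for any other hub $v'$. Otherwise, since $\Sigma$ contains no clique of order $h(\Sigma)+1$, some hub $v$ is not adjacent to $y$. Then $d(y,x_v)\ge R+2$ by \eqref{tip}. \qed

\begin{rem}
For odd $D$, Proposition~\ref{count} also tells how the center is embedded. Its scheme converges in law to a uniform choice, with the root forgotten, among the $t$ rooted triangulations of $\Sigma$ with $h(\Sigma)$ pairwise adjacent vertices. When the complete graph of order $h(\Sigma)$ triangulates $\Sigma$, these are exactly its rooted triangular embeddings.
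\end{rem}

\section{The constants $\gamma_R$ and $\kappa_R$}\label{secconst}

The systems \eqref{T} and \eqref{Y} show that $T_1$ and $\varphi$ are algebraic over $\mathbb Q(z)$ and $\mathbb Q(z,u)$. Hence $\rho$, $u_0$, $\alpha$, $\beta$ and $\kappa_R$ are algebraic numbers.

We have seen that $\gamma_R$ is strictly increasing and at most $12$. Gluing two trees at their roots shows that the coefficients of $T_i$ are supermultiplicative, so $\gamma_R\ge([z^n]T_i)^{1/n}$ for every $n\ge1$. For $R\ge2n$ and $i=n+1$, the bounds on the labels play no role, and this coefficient is $\frac{3^n}{n+1}\binom{2n}n$. Therefore $\gamma_R\to12$.

For $R=0$ we have $G=z/(1-u)$. This gives $\rho=1/4$, $u_0=1/2$, $\alpha=1/2$ and $\beta=4$, so that $\kappa_0=1/8$.

For $R=1$ we have $T_1=T_2=1/(1-2zT_1)$, so $\rho=1/8$ and $u_0=1/4$. With $H=zY_2$, the system \eqref{Y} reads
$$G\,(1-u-H)=z,\qquad H\,(1-G-H)=z,$$
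and $G=H=1/4$ at $(\rho,u_0)$. Implicit differentiation gives $G_z=8$ and $G_{uu}=32$ there. Thus $\alpha=1$, $\beta=32$ and $\kappa_1=1/16$. On the sphere, $D=2$ corresponds to $\theta=-1$, and $c=(8\sqrt\pi\,\kappa_1)^{-1}=2/\sqrt\pi$. For $D=3$ we have $\theta=2$. The only triangulation is the tetrahedron, which has a single rooting, so $c=\kappa_1^2/12=1/3072$. This proves \eqref{examples}.

For $R=2$, we have $T_1=T_3$, and the series $w=zT_1^2$ satisfies
$$z=\frac{w(1-w)^2}{(1+w-w^2)^2}.$$
The first positive critical point of the right-hand side is the real root $w=0.2847\dots$ of $w^3-2w^2+4w-1$. It gives $\gamma_2=9.94\dots$

\begin{thebibliography}{99}

\bibitem{AB} J.~Ambj{\o}rn and T.~G. Budd. Trees and spatial topology change in causal dynamical triangulations. \emph{J. Phys. A}, 46:315201, 2013.

\bibitem{BC} E.~A. Bender and E.~R. Canfield. The asymptotic number of rooted maps on a surface. \emph{J. Combin. Theory Ser. A}, 43:244--257, 1986.

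\bibitem{BR} O.~Bernardi and J.~Ru\'e. Enumerating simplicial decompositions of surfaces with boundaries. \emph{European J. Combin.}, 33:302--325, 2012.

\bibitem{Be} J.~Bettinelli. Scaling limits for random quadrangulations of positive genus. \emph{Electron. J. Probab.}, 15:1594--1644, 2010.

\bibitem{BJM} J.~Bettinelli, E.~Jacob, and G.~Miermont. The scaling limit of uniform random plane maps, via the Ambj{\o}rn--Budd bijection. \emph{Electron. J. Probab.}, 19, no.~74, 2014.

\bibitem{Bou} N.~Bousquet, W.~Cames van Batenburg, L.~Esperet, G.~Joret, W.~Lochet, C.~Muller, and F.~Pirot. Packing and covering balls in graphs excluding a minor. \emph{Combinatorica}, 41:299--318, 2021.

\bibitem{BDG} J.~Bouttier, P.~Di~Francesco, and E.~Guitter. Random trees between two walls: exact partition function. \emph{J. Phys. A}, 36:12349--12366, 2003.

\bibitem{CFGN} G.~Chapuy, \'E.~Fusy, O.~Gim\'enez, and M.~Noy. On the diameter of random planar graphs. \emph{Combin. Probab. Comput.}, 24:145--178, 2015.

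\bibitem{CMS} G.~Chapuy, M.~Marcus, and G.~Schaeffer. A bijection for rooted maps on orientable surfaces. \emph{SIAM J. Discrete Math.}, 23:1587--1611, 2009.

\bibitem{CS} P.~Chassaing and G.~Schaeffer. Random planar lattices and integrated superBrownian excursion. \emph{Probab. Theory Related Fields}, 128:161--212, 2004.

\bibitem{CEV} V.~Chepoi, B.~Estellon, and Y.~Vax\`es. Covering planar graphs with a fixed number of balls. \emph{Discrete Comput. Geom.}, 37:237--244, 2007.

\bibitem{CV} R.~Cori and B.~Vauquelin. Planar maps are well labeled trees. \emph{Canad. J. Math.}, 33:1023--1042, 1981.

\bibitem{FS} P.~Flajolet and R.~Sedgewick. \emph{Analytic Combinatorics}. Cambridge University Press, 2009.

\bibitem{FK} Z.~F\"uredi and Y.~Kim. The number of graphs of given diameter. arXiv:1204.4580, 2012.

\bibitem{Jo} C.~Jordan. Sur les assemblages de lignes. \emph{J. Reine Angew. Math.}, 70:185--190, 1869.

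\bibitem{KM} V.~Kurauskas and C.~McDiarmid. Random graphs with few disjoint cycles. \emph{Combin. Probab. Comput.}, 20:763--775, 2011.

\bibitem{NPW} E.~Nevo, G.~Pineda-Villavicencio, and D.~R. Wood. On the maximum order of graphs embedded in surfaces. \emph{J. Combin. Theory Ser. B}, 119:28--41, 2016.

\bibitem{Ringel} G.~Ringel. \emph{Map Color Theorem}. Springer, 1974.

\bibitem{Ri} J.~Riordan. The enumeration of trees by height and diameter. \emph{IBM J. Res. Develop.}, 4:473--478, 1960.

\bibitem{Sc} G.~Schaeffer. \emph{Conjugaison d'arbres et cartes combinatoires al\'eatoires}. PhD thesis, Universit\'e Bordeaux~I, 1998.

\bibitem{Sz} G.~Szekeres. Distribution of labelled trees by diameter. In \emph{Combinatorial Mathematics X}, Lecture Notes in Math. 1036, pages 392--397. Springer, 1983.

\bibitem{Tu} W.~T. Tutte. A census of planar maps. \emph{Canad. J. Math.}, 15:249--271, 1963.

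\bibitem{Wr} E.~M. Wright. The number of connected sparsely edged graphs. \emph{J. Graph Theory}, 1:317--330, 1977.

\end{thebibliography}

\end{document}
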